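# Disjoint odd cycles and linkages in highly connected graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Joos proved that, for every vertex set $S$ of a $50k$-connected graph, either there are $k$ disjoint odd cycles meeting $S$, or $2k-2$ vertices meet all such cycles. We prove his theorem for $(12k-1)$-connected graphs. When $S$ is the whole vertex set, we lower the best known connectivity bound from $31k/2$ to $3k$, which is optimal up to an additive $1$. The same method shows that every $(6k-1)$-connected graph is $k$-linked, improving the bound $10k$ of Thomas and Wollan.

## 1. Introduction

Graphs are finite and simple, $k$ is a positive integer, and "disjoint" means vertex-disjoint. An *$S$-cycle* is a cycle meeting the vertex set $S$. We write $\operatorname{oct}(G)$ for the least number of vertices whose deletion makes $G$ bipartite, and $\tau(G)$ for the vertex cover number.

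A graph with at least $2k$ vertices is *$k$-linked* if any $k$ disjoint pairs of vertices can be joined by disjoint paths. It is *parity-$k$-linked* if the parity of the length of each path can also be prescribed.

### Previous results

To my knowledge, the best previous bounds are the following.

* **Odd $S$-cycles.** Joos [4] proved Theorem 1 below for $50k$-connected graphs, and asked which connectivity is needed.
* **Odd cycles.** Thomassen [11] showed that every sufficiently connected graph $G$ has $k$ disjoint odd cycles or satisfies $\operatorname{oct}(G)\le 2k-2$. Rautenbach and Reed [9] obtained a linear connectivity bound, and Kawarabayashi and Reed [5] obtained $24k$. The best bound, $31k/2$, is due to Kawarabayashi and Wollan [6], whose theorem also covers group-labelled graphs.
* **Linkages.** Bollobás and Thomason [1] showed that $22k$-connected graphs are $k$-linked. Thomas and Wollan [10] improved this to $10k$.

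### New results

**Theorem 1.** *Let $G$ be $(12k-1)$-connected and let $S\subseteq V(G)$. Then $G$ has $k$ disjoint odd $S$-cycles, or both of the following hold.*

*(a) Some set of at most $2k-2$ vertices meets every odd $S$-cycle.*

*(b) $\operatorname{oct}(G)\le 2k-2+\tau(G[S'])$ for every $k$-element set $S'\subseteq S$. In particular, $\operatorname{oct}(G)\le 3k-3$ if $|S|\ge k$.*

**Theorem 2.** *Every $2k$-connected graph $G$ of minimum degree at least $3k$ has $k$ disjoint odd cycles or satisfies $\operatorname{oct}(G)\le 2k-2$. In particular, this holds for every $3k$-connected graph.*

For $k\ge2$, the graph $K_{3k-1}$ is $(3k-2)$-connected, has no $k$ disjoint odd cycles, and has $\operatorname{oct}=3k-3>2k-2$. So for $S=V(G)$ the least sufficient connectivity is either $3k-1$ or $3k$. I do not determine which. For general $S$ it lies between $3k-1$ and $12k-1$.

**Theorem 3.** *Every $2k$-connected graph with a bipartite subgraph of minimum degree at least $3k$ is $k$-linked. In particular, all $3k$-connected bipartite graphs and all $(6k-1)$-connected graphs are $k$-linked.*

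Better bounds for general graphs are known when $k\le3$. For $k=4$, Theorem 3 lowers the bound $30$ of Lafferty, Liu, Rolek and Yu [7] to $23$.

### Method and conventions

As in [4, 5, 6], we attach odd paths to a bipartite subgraph in which linkages can be found. The new ingredient is Lemma 4, which derives linkages from a Hall-type condition. Lemma 5 lets us attach paths to such a subgraph one or two ends at a time. The case of Theorem 1 in which $\operatorname{oct}(G)$ is small follows the argument of Joos [4].

An *$X$–$Y$ path* meets $X$ exactly in its first vertex and $Y$ exactly in its last. A *$Z$-path* has distinct ends in $Z$ and no inner vertex in $Z$. We use two standard facts.

* A maximum cut of $G$ is a spanning bipartite subgraph of minimum degree at least $\lceil\delta(G)/2\rceil$.
* (Augmenting form of Menger's theorem.) If a family of $t$ disjoint $X$–$Y$ paths is not of maximum size, then there are $t+1$ disjoint $X$–$Y$ paths whose ends include all the old ends.

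## 2. Tight set systems

A *system* is a finite set $A$ together with a finite set $N(a)$, disjoint from $A$, for each $a\in A$. For $A'\subseteq A$ put $N(A')=\bigcup_{a\in A'}N(a)$, and define the *surplus*
$$\sigma(A')=|N(A')|-|A'|.$$
Let $K(A')$ be the bipartite graph on $A'\cup N(A')$ in which each $a\in A'$ is joined to $N(a)$.

A nonempty set $A$ is *$s$-tight* if $\sigma(A)=s$ and all its nonempty subsets have surplus at least $s$. It is an *$s$-core* if, in addition, all its nonempty proper subsets have surplus at least $s+1$. We often use the following observation.

> **(∗)** If $A\neq\emptyset$, $\sigma(A)\le s$, and $|N(a)|>s$ for all $a\in A$, then $A$ contains an $s$-core.

Indeed, take a minimal nonempty subset of surplus at most $s$. Its surplus is exactly $s$, because singletons have surplus at least $s$ and deleting an element raises the surplus by at most one.

**Lemma 4.** *Let $p\ge1$ and $s\ge 2p-1$. Let $A$ be $s$-tight, with $|N(a)|\ge s+p$ for all $a\in A$. Let $\{x_1,y_1\},\dots,\{x_q,y_q\}$ be disjoint subsets of $N(A)$, where $q\le p$ and $x_i=y_i$ is allowed. Then $K(A)$ contains disjoint paths joining $x_i$ to $y_i$ for $i=1,\dots,q$.*

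*Proof.* We use induction on $|A|$. Let $X$ be the set of all $x_i$ and $y_i$. If a nonempty proper subset $A'$ satisfies $|N(A')\cup X|-|A'|\le s$, then $A'$ is $s$-tight and $X\subseteq N(A')$, so induction applies. We may therefore assume that
$$|N(A')\cup X|-|A'|\ge s+1\ge 2p\qquad\text{whenever }\emptyset\ne A'\subsetneq A.\tag{1}$$

Let $\Gamma$ be the graph on $N(A)$ in which two vertices are adjacent if some $N(a)$ contains both. A *linkage* is a union of disjoint paths in $\Gamma$ joining $x_i$ to $y_i$ for all $i$.

**Step 1: a linkage exists.** Fix $a_0\in A$. Since $N(a_0)$ is a clique, it suffices to find $|X|$ disjoint $X$–$N(a_0)$ paths in $\Gamma$.

Suppose there are none. By Menger's theorem, some set $Z$ with $|Z|<|X|\le2p$ meets all $X$–$N(a_0)$ paths. The nonempty clique $N(a_0)\setminus Z$ lies in a component $D$ of $\Gamma-Z$ that avoids $X$. Let $A_1$ consist of those $a$ for which $N(a)$ meets $D$, and let $A_2=A\setminus A_1$.

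We have $N(A_1)\subseteq D\cup Z$. Since $X\not\subseteq D\cup Z$, the set $A_2$ is nonempty. Also $N(A_1)\cap(N(A_2)\cup X)\subseteq Z$. Hence (1) gives
$$s=\sigma(A)\ge\sigma(A_1)+\bigl(|N(A_2)\cup X|-|A_2|\bigr)-|Z|\ge s+2p-|Z|>s,$$
a contradiction.

**Step 2: an optimal labelled linkage.** A *labelling* of a linkage $L$ assigns distinct labels from $A$ to some of its edges, where $uv$ may receive the label $a$ only if $u,v\in N(a)$. Unlabelled edges are *bare*. Choose $L$ and a labelling with the fewest bare edges and, subject to this, with $|E(L)|$ minimum.

If no edge is bare, subdividing each edge by its label gives the required paths in $K(A)$. Suppose, for a contradiction, that some edge is bare.

The labelling is a maximum matching in the bipartite graph joining each edge of $L$ to its possible labels. Let $F\subseteq E(L)$ consist of the bare edges and all edges reachable from them by alternating paths. Let $C\subseteq A$ be the set of all possible labels of edges in $F$. Since there is no augmenting path, we have:

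**(P1)** Every element of $C$ labels an edge of $F$. Thus $1\le|C|\le|F|-1$.

Switching along an alternating path gives:

**(P2)** For any $e\in F$, we can relabel $F$, still using exactly the labels in $C$, so that $e$ is bare.

We also have:

**(P3)** If distinct $u,v\in N(a)$ lie in the same component of the forest $(N(A),F)$, then $uv\in F$, and hence $a\in C$.

Otherwise the $u$–$v$ path in $F$ has at least two edges. Make one of them bare by (P2), and replace this path by the bare edge $uv$. This shortens $L$ without increasing the number of bare edges, which is impossible.

**Step 3: $C\ne A$.** Suppose $C=A$. Then $F=E(L)$ by (P1). By (P3), each $N(a)$ has at most two vertices on each path of $L$. Therefore
$$|N(A)|\ge |V(L)|+(s+p-2q)=|F|+s+p-q\ge|A|+1+s,$$
contradicting $\sigma(A)=s$. So $A^*=A\setminus C$ is a nonempty proper subset of $A$.

**Step 4: contraction and rerouting.** For $F'\subseteq F$, call the components of $(N(A),F')$ *pieces*. Each piece is a subpath of $L$ or a single vertex outside $L$. For $a\in A^*$, let $N_{F'}(a)$ be the set of pieces meeting $N(a)$. By (P3), $|N_{F'}(a)|=|N(a)|$. Write $\sigma_{F'}$ for the surplus in this system.

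For $F'=\emptyset$, all nonempty subsets of $A^*$ have surplus at least $s$. On the other hand, by (P1),
$$\sigma_F(A^*)\le\bigl(|N(A)|-|F|\bigr)-\bigl(|A|-|C|\bigr)\le s-1.$$
Add the edges of $F$ one at a time. Each addition lowers every surplus by at most one. Consider the first edge $e$ whose addition makes the surplus of some nonempty $A'\subseteq A^*$ less than $s$, and let $F'$ be the set of edges added before $e$. Then $A'$ is $s$-tight for $N_{F'}$.

Call the pieces in $N_{F'}(A')$ *active*. Both pieces incident with $e$ are active, because adding $e$ lowers the surplus of $A'$. By (P2), we may assume that $e$ is bare.

For each path $P_i$ of $L$ containing an active piece, let $X_i$ and $Y_i$ be its first and last active pieces. By induction, the pairs $\{X_i,Y_i\}$ can be joined by disjoint paths in the bipartite graph of the system $(A',N_{F'})$.

Convert these into paths of $\Gamma$ as follows. Each $a\in A'$ on one of the paths lies between two pieces. Replace it by the edge joining the vertices of $N(a)$ in these two pieces, and label this edge $a$. Connect these edges by subpaths of the pieces, so as to obtain a path from the first vertex of $X_i$ to the last vertex of $Y_i$. Substitute this path for the corresponding part of $P_i$. The substituted paths use only active pieces, so the result is a linkage.

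Keep the labels on all retained edges. None of these labels is in $A'$, because a retained edge either lies in $F'$ or has an end outside the active pieces. So the labelling is valid. Every new edge is labelled, and the bare edge $e$ is not retained. This contradicts the choice of $L$. ∎

The next lemma moves path ends from a core to the neighbourhood of one of its subsets.

**Lemma 5.** *Let $A$ be a $t$-core and $K=K(A)$. Let $X\subseteq V(K)$ with $|X|\le t+2$. Suppose that $|X\cap A|\le1$, or that $X\setminus A$ can be matched into $A\setminus X$ in $K$. Then, for every nonempty $A'\subseteq A\setminus X$, there are $|X|$ disjoint $X$–$N(A')$ paths in $K-A'$.*

*Proof.* Otherwise some $Z\subseteq V(K)\setminus A'$ with $|Z|<|X|$ meets all such paths. Let $D$ be the set of vertices reachable from $X_0=X\setminus Z$ in $K-Z$. Put $A_1=A\setminus(D\cup Z)$ and $A_2=A\cap D$. Then $A'\subseteq A_1$, and $N(A_1)$ avoids $D$.

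Suppose $A_2\ne\emptyset$. Since $N(A_1)\cap N(A_2)\subseteq Z\setminus A$, we get
$$t=\sigma(A)\ge\sigma(A_1)+\sigma(A_2)-|Z|\ge2(t+1)-(t+1),$$
which is false.

So $A_2=\emptyset$. Thus $X_0$ is a nonempty subset of $N(A)$ whose neighbours all lie in $Z\cap A$. In particular $A_1\ne A$, and
$$t+1\le\sigma(A_1)\le t-|X_0|+|Z\cap A|.$$
Hence $|Z\cap A|\ge|X_0|+1$. But $|Z|<|X|$ gives $|Z\setminus X|\le|X_0|-1$. It follows that $|X\cap A|\ge2$, and that $X_0$ has fewer than $|X_0|$ neighbours in $A\setminus X$. This contradicts both alternatives in the hypothesis. ∎

## 3. Proof of Theorem 3

A *system in a graph $G$* is a system with $A\subseteq V(G)$ and $N(a)\subseteq N_G(a)\setminus A$ for all $a\in A$. Then $K(A)$ is a subgraph of $G$.

Fix a set $T$ of $2k$ vertices, called *terminals*. Form $G^+$ by attaching a new leaf to each terminal, and let $T^*$ be the set of these leaves. A *leg* for $A$ is a $T^*$–$V(K(A))$ path in $G^+$ that ends in $N(A)$. Deleting the leaves from $2k$ disjoint legs gives disjoint paths in $G$ starting at the terminals.

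**Lemma 6.** *Let $G$ be $2k$-connected. Let $A_0$ be a nonempty system in $G$ with $\sigma(A_0)\le0$ and $|N(a)|\ge3k$ for all $a\in A_0$. Then some $2k$-core $A\subseteq A_0$ has $2k$ disjoint legs.*

*Proof.* For $t=0,\dots,2k$ we find a $t$-core with $t$ disjoint legs. For $t=0$, use (∗).

Suppose $A$ is such a $t$-core and $t<2k$. By connectivity, $G^+$ has $2k$ disjoint $T^*$–$V(K(A))$ paths. So there are $t+1$ disjoint such paths whose set $X$ of last vertices includes the last vertices of the old legs. Hence $|X\cap A|\le1$.

We have $|A|=|N(A)|-t\ge2$ and $\sigma(A\setminus X)\le t+1$. By (∗), $A\setminus X$ contains a $(t+1)$-core $A'$. Lemma 5 extends our $t+1$ paths to disjoint legs for $A'$. ∎

*Proof of Theorem 3.* Let $J$ be a bipartite subgraph of minimum degree at least $3k$. Let $A_0$ be its larger class, with $N(a)=N_J(a)$. Then $\sigma(A_0)\le0$. Given $k$ pairs of terminals, take the core and legs from Lemma 6. Join the ends of the legs in the required pairs by Lemma 4, with $p=k$ and $s=2k$.

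If $G$ is $(6k-1)$-connected, a maximum cut serves as $J$. ∎

## 4. Odd paths

Let $H$ be a graph, $Z\subseteq V(H)$ and $c:Z\to\{0,1\}$. A $Z$-path with ends $z,z'$ is *$c$-odd* if its length is not congruent to $c(z)+c(z')$ modulo $2$.

We use the min–max theorem of Chudnovsky, Geelen, Gerards, Goddyn, Lohman and Seymour for the group $\mathbb Z_2$. To obtain the form below, extend $c$ arbitrarily and give each edge $uv$ the label $1+c(u)+c(v)$.

**Theorem 7 ([3]).** *Suppose $H$ has no $\ell$ disjoint $c$-odd $Z$-paths. Then there are disjoint sets $Y,R\subseteq V(H)$ with $Z\subseteq Y\cup R$, and a colouring $R\to\{0,1\}$ agreeing with $c$ on $Z\cap R$, with the following property. If $H'$ is obtained from $H-Y$ by deleting all edges between differently coloured vertices of $R$, then*
$$|Y|+\sum_{C\text{ a component of }H'}\left\lfloor\frac{|C\cap R|}{2}\right\rfloor\le\ell-1.\tag{2}$$

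We call these data an *obstruction*, and write $R_0,R_1$ for the colour classes of $R$. A component is *nontrivial* if it has at least two vertices.

**Lemma 8.** *Suppose $H$ has no $\ell$ disjoint $c$-odd $Z$-paths.*

*(a) There is an obstruction in which every nontrivial component of $H'$ contains an odd cycle.*

*(b) If $H$ is $2\ell$-connected and $|Z|\ge2\ell$, then every obstruction has $Y\cup R=V(H)$, and $\operatorname{oct}(H)\le2\ell-2$.*

*Proof.* (a) Choose an obstruction with $|E(H')|$ minimum. Suppose a nontrivial component $C$ is bipartite. Colour it properly, agreeing with the given colouring on at least half of $C\cap R$. Move the disagreeing vertices from $R$ to $Y$, and add $C\setminus R$ to $R$ with its new colours. All edges of $C$ disappear from $H'$, and $|Y|$ grows by at most $\lfloor|C\cap R|/2\rfloor$. So (2) still holds, a contradiction.

(b) For each component $C$, the set $Y\cup(C\cap R)$ has at most $2\ell-1$ vertices by (2). It separates $C\setminus R$ from the nonempty set $Z\setminus(Y\cup C)$. Hence $C\subseteq R$.

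Now delete $Y$ and all but one vertex of each component. This removes at most $2\ell-2$ vertices and leaves a properly coloured graph. ∎

For a system $A$ in a graph, the *natural colouring* gives colour $0$ to $A$ and colour $1$ to $N(A)$. An *ear* for $A$ is a $V(K(A))$-path of odd length with both ends in $N(A)$.

The system is *full* if each $N(a)$ is the whole neighbourhood of $a$ in the graph. In that case $A$ is independent, and the $c$-odd $V(K(A))$-paths for the natural colouring $c$ are exactly the ears.

The next lemma is a form of the known augmentation property of non-zero and non-returning paths (see [2, 3, 8]). We include a proof.

**Lemma 9.** *Let $Z$ and $T^*$ be disjoint vertex sets of a graph, and let $c:Z\to\{0,1\}$. Call a $(Z\cup T^*)$-path good if it joins $T^*$ to $Z$ or is a $c$-odd $Z$-path. If a family $\mathcal P$ of disjoint good paths is not of maximum size, then there are $|\mathcal P|+1$ disjoint good paths whose ends include all ends of paths in $\mathcal P$.*

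*Proof.* Call an edge *new* if it lies on no path of $\mathcal P$. Choose a family $\mathcal P'$ of $|\mathcal P|+1$ disjoint good paths with the fewest new edges. Every member of $\mathcal P'\setminus\mathcal P$ has a new edge.

Suppose an end $z$ of some $P\in\mathcal P$ lies on no path of $\mathcal P'$. The path $P$ meets a member of $\mathcal P'$, since otherwise it could replace a member of $\mathcal P'\setminus\mathcal P$. Let $x$ be the first vertex of $P$, starting from $z$, that lies on some $P'\in\mathcal P'$. Then $P'\notin\mathcal P$, and $x$ divides $P'$ into two subpaths.

If one of these subpaths has no new edge, then it is the part of $P$ from $x$ to the end other than $z$. We can then replace $P'$ by $P$, a contradiction. So both subpaths have a new edge.

Give a path from $x$ to a vertex $w\in Z\cup T^*$ the *type* $*$ if $w\in T^*$, and the type $(\text{length}+c(w))\bmod 2$ otherwise. Any two of the two subpaths and $zPx$ form a good path exactly when their types differ. The two subpaths have different types, so one of them forms a good path with $zPx$. Replacing $P'$ by this path reduces the number of new edges, a contradiction. ∎

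## 5. Proof of Theorem 1

**Proposition 10.** *Every $(12k-1)$-connected graph $G$ with $\operatorname{oct}(G)\ge6k-1$ is parity-$k$-linked.*

*Proof.* Let $T$ be the set of terminals. It suffices to find the following.

> **Goal.** An $s$-core $A$ in $G$ with $s\ge4k-1$ and $|N(a)|\ge s+2k$ for all $a\in A$, together with $2k$ legs and $k$ ears, all disjoint.

Indeed, every path of $K(A)$ with both ends in $N(A)$ has even length. For the $i$-th pair of terminals, we join the ends of its two legs to each other if this gives the prescribed parity. Otherwise we join them to the two ends of the $i$-th ear. Lemma 4 with $p=2k$ provides all these connections disjointly.

**Case 1: some nonempty independent set $U\subseteq V(G)\setminus T$ has $|N_G(U)|-|U|\le10k-1$.**

By (∗), the full system on $U$ contains a $(10k-1)$-core $A$. Its degrees are at least $12k-1$, as the Goal requires. Let $Z=V(K(A))$, with the natural colouring $c$.

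Since the system is full and avoids $T$, every $T^*$–$Z$ path is a leg. So Menger's theorem gives $2k$ disjoint legs. By Lemma 8(b), $G$ has $3k$ disjoint $c$-odd $Z$-paths. Starting from the legs, apply Lemma 9 in $G^+$ a total of $k$ times. We obtain $3k$ disjoint good paths covering $T^*$. These are $2k$ legs and $k$ ears.

**Case 2: there is no such set $U$.**

A maximum cut $J$ has minimum degree at least $6k$. Use the system on its larger class, with $N(a)=N_J(a)$. For $j=0,\dots,k$ we find a $(2k+2j)$-core with $2k$ legs and $j$ ears, all disjoint. The case $j=0$ is Lemma 6, and the case $j=k$ achieves the Goal.

Suppose $A$ is such a core for some $j<k$. Put $t=2k+2j$, and let $X\subseteq N(A)$ be the set of the $t$ ends of the legs and ears in $K(A)$.

We first define a set $M\subseteq A$. If $|A|\le t$, let $M=A$. If $|A|>t$, then $X$ can be matched into $A$ in $K(A)$. Otherwise Hall's theorem gives $X_0\subseteq X$ with fewer than $|X_0|$ neighbours, and deleting these neighbours from $A$ leaves a nonempty set of surplus less than $t$. In this case let $M$ be the set of $t$ vertices of $A$ covered by such a matching. In either case $|M|\le4k-2$.

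Let $Z=V(K(A))\setminus M$, with the natural colouring $c$.

**Claim.** *The graph $H=G-M$ has $3k$ disjoint $c$-odd $Z$-paths.*

Suppose not, and take an obstruction with $\ell=3k$. Since $H$ is $6k$-connected and $|Z|\ge6k$, Lemma 8(b) gives $V(H)=Y\cup R$. Thus $H'=G[R_0]\cup G[R_1]$. Let $W$ be the set of vertices in nontrivial components of $H'$. As $r\le3\lfloor r/2\rfloor$ for $r\ge2$, inequality (2) gives $2|Y|+|W|\le9k-3$.

For $i=0,1$, put
$$U_i=R_i\setminus(W\cup T),\qquad B_i=M\cup Y\cup R_{1-i}.$$
Each $U_i$ is independent, and $N_G(U_i)\subseteq B_i$. Moreover,
$$\sum_{i=0}^1\bigl(|B_i|-|U_i|\bigr)\le2|M|+2|Y|+|W|+2k\le19k-7.$$
By symmetry, we may assume $|B_0|-|U_0|\le10k-1$. The assumption of Case 2 forces $U_0=\emptyset$, so $|B_0|\le10k-1$.

It follows that $G-B_0=G[R_0]$ is connected. By (2), $|Y|+|R_0|\le6k-1$. Hence $|B_1|\le10k-3$, and $G[R_1]$ is connected too. Now (2) gives $|Y|+|R_0|+|R_1|\le6k$, so $|V(G)|\le10k-2$. This contradiction proves the Claim.

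The current $2k+j<3k$ legs and ears avoid $M$. By the Claim and Lemma 9 in $G^+-M$, there are $2k+j+1$ disjoint good paths whose ends form the set $T^*\cup X'$, where $X'=X\cup\{v,v'\}$ and $v,v'\in Z$. Exactly $j+1$ of them are $c$-odd $Z$-paths. All of them meet $K(A)$ only in their ends.

If both $v$ and $v'$ lie in $A$, then $M\neq A$, and $X'\setminus A=X$ is matched into $M\subseteq A\setminus X'$. So $X'$ always satisfies the hypothesis of Lemma 5.

We have $|A|\ge6k-t>2$ and $\sigma(A\setminus X')\le t+2$. By (∗), $A\setminus X'$ contains a $(t+2)$-core $A'$. Use Lemma 5 to extend the good paths from $X'$ to $N(A')$. Every edge of $K(A)$ joins different colours, so the extended $c$-odd paths have odd length. We obtain $2k$ legs and $j+1$ ears for $A'$, all disjoint. ∎

*Proof of Theorem 1.* Suppose (a) or (b) fails. If (a) fails, then $|S|\ge2k-1$ and $\operatorname{oct}(G)\ge2k-1$. In either case $|S|\ge k$.

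Suppose first that $\operatorname{oct}(G)\ge6k-1$. Greedily choose disjoint edges $s_1t_1,\dots,s_kt_k$ with all $s_i\in S$. Proposition 10 gives disjoint $s_i$–$t_i$ paths of even length. Together with the edges, they form $k$ disjoint odd $S$-cycles.

We may now assume that $G-F$ is bipartite for some set $F$ with $|F|\le6k-2$. Then $G-F$ is $(6k+1)$-connected, and so it is $2k$-linked by Theorem 3. Every vertex of $G$ has at least $6k+1$ neighbours outside $F$.

Properly $2$-colour $G-F$. Colour each vertex of $F$ so that it has at least $3k+1$ neighbours of the opposite colour outside $F$. A cycle is odd exactly when it has an odd number of monochromatic edges. In particular, every set covering the monochromatic edges has at least $\operatorname{oct}(G)$ vertices.

We claim that there are a $k$-element set $S'\subseteq S$ and $k$ disjoint monochromatic edges, none of which has both ends in $S'$.

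* If (a) fails, a maximal matching of monochromatic edges has at least $k$ edges. Choose $k$ of them, and remove from $S$ one end of each chosen edge contained in $S$. At least $\lceil|S|/2\rceil\ge k$ vertices remain, and we choose $S'$ among them.
* If (b) fails for $S'$, delete a minimum vertex cover of $G[S']$. Covering the remaining monochromatic edges requires at least $2k-1$ vertices, so they contain a matching of size $k$.

Number the edges $e_1,\dots,e_k$ and write $S'=\{s_1,\dots,s_k\}$ so that $e_i\cap S'\subseteq\{s_i\}$.

Extend each $e_i$, at each of its ends that lies in $F$, by an edge to an unused vertex of the opposite colour outside $F\cup S'$. At each step at most $k+(2k-1)$ vertices outside $F$ are forbidden, so this is possible. We obtain disjoint paths $P_i$, each with its ends outside $F$, its inner vertices in $F$, and exactly one monochromatic edge.

For each $i$ with $s_i\notin e_i$, choose a path $Q_i$ containing $s_i$, with its ends outside $F$, as follows. If $s_i\notin F$, take one edge at $s_i$. If $s_i\in F$, take two edges at $s_i$. All the paths $P_i,Q_i$ together use at most $4k$ vertices outside $F$, so we can keep them disjoint.

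Finally, use the $2k$-linkedness of $G-F$ to make the following connections disjointly.

* If $s_i\in e_i$, join the ends of $P_i$.
* If $s_i\notin e_i$ and $Q_i$ has an odd number of monochromatic edges, join the ends of $Q_i$.
* Otherwise, join the two ends of $Q_i$ to the two ends of $P_i$.

This gives $k$ disjoint odd cycles, the $i$-th containing $s_i$. ∎

## 6. Proof of Theorem 2

For a graph $H$, let $\beta(H)$ be the minimum of $|N_H(U)|-|U|$ over all nonempty independent sets $U$. If $H$ is bipartite, then $\beta(H)\le0$.

**Lemma 11.** *Suppose $\delta(H)\ge3k-2$ and $\beta(H)>3(k-1)/2$. Let $Z\subseteq V(H)$ with $|Z|\ge3k-2$, and let $c:Z\to\{0,1\}$. Then $H$ has $k$ disjoint odd cycles or $k$ disjoint $c$-odd $Z$-paths.*

*Proof.* Suppose it has neither. Take an obstruction as in Lemma 8(a), with $\ell=k$. Then $H'$ has at most $k-1$ nontrivial components. Let $W$ be the set of vertices of $R$ in these components. By (2),
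$$2|Y|+|W|\le2(k-1)+(k-1)=3k-3.$$

Put $U_i=R_i\setminus W$ for $i=0,1$. Its vertices are isolated in $H'$, so $U_i$ is independent in $H$ and $N_H(U_i)\subseteq Y\cup R_{1-i}$. Since $|Z|>|Y\cup W|$, one of $U_0,U_1$ is nonempty. Since $\delta(H)>|Y\cup W|$, so is the other. Therefore
$$2\beta(H)\le\sum_{i=0}^1\bigl(|Y|+|R_{1-i}|-|U_i|\bigr)=2|Y|+|W|\le3k-3,$$
a contradiction. ∎

Lemma 4 with $p=k$ and $s=2k-1$ has the following consequence.

> **(∗∗)** If a $(2k-1)$-core in a graph has all $|N(a)|\ge3k-1$ and has $k$ disjoint ears, then the graph has $k$ disjoint odd cycles.

**Proposition 12.** *If $\delta(H)\ge3k$ and $\beta(H)\ge2k-1$, then $H$ has $k$ disjoint odd cycles.*

*Proof.* We use induction on $k$. Since $\beta(H)>0$, the graph $H$ has an odd cycle. This settles $k=1$, so let $k\ge2$.

If $\beta(H)=2k-1$, then (∗) gives a full $(2k-1)$-core $A$. Apply Lemma 11 to $Z=V(K(A))$ with the natural colouring. It gives $k$ disjoint odd cycles or $k$ disjoint ears, and in the latter case (∗∗) applies. So assume $\beta(H)\ge2k$.

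Let $C=x_1x_2\dots x_m$ be a shortest odd cycle. It is induced. If $m\ge5$, every vertex has at most two neighbours on $C$. Indeed, three neighbours of an outside vertex would divide $C$ into three arcs, one of them odd. That arc would have length at least $m-2$, so the other two would be single edges, giving a triangle.

Thus $\delta(H-V(C))\ge3k-3$ for every value of $m$. If $\beta(H-V(C))\ge2k-3$, we finish by induction. So assume $\beta(H-V(C))\le2k-4$. Since $\beta(H)\ge2k$, this forces $m\ge5$.

For $0\le i\le m$, let $Q_i=\{x_1,\dots,x_i\}$. Introduce two symbols $q_0,q_1$. For $a\notin Q_i$, obtain the set $N_i(a)$ from $N_H(a)$ by replacing each $x_h$ with $h\le i$ by $q_{h\bmod2}$. Since $a$ has at most two neighbours on $C$,
$$|N_i(a)|\ge3k-1.$$

Choose the least $i$ such that some nonempty independent set of $H-Q_i$ has surplus at most $2k-1$ with respect to $N_i$. Such an $i$ exists because $i=m$ qualifies, and $i\ge1$ because $\beta(H)\ge2k$. By (∗), this independent set contains a $(2k-1)$-core $A$ for $N_i$.

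Let $H^-=H-Q_{i-1}$. By the minimality of $i$, we have $x_i\in N_H(A)$ and
$$\beta(H^-)\ge2k-2>3(k-1)/2.$$
Also $\delta(H^-)\ge3k-2$. By Lemma 11, we may assume that the full system on $A$ in $H^-$ has $k$ disjoint ears in $H^-$. The vertex $x_i$ can lie on one of these ears only as an end. We now apply Lemma 4 to the system $(A,N_i)$, with $p=k$ and $s=2k-1$.

*Suppose both symbols lie in $N_i(A)$.* Keep $k-1$ ears that avoid $x_i$. Join the two ends of each, and also join $q_0$ to $q_1$. The ears give $k-1$ odd cycles avoiding $Q_i$. The $q_0$–$q_1$ path corresponds to an even $Q_i$-path in $H$ whose ends have indices of different parity. Close it by the odd subpath of $x_1\dots x_i$ between these ends. This gives a $k$-th odd cycle, disjoint from the others.

*Suppose only one symbol $q$ lies in $N_i(A)$.* Then all neighbours of $A$ in $Q_i$, including $x_i$, have indices of the same parity. Join the two ends of each of the $k$ ears, using $q$ in place of $x_i$ if $x_i$ is an end. At most one of the joining paths contains $q$. On that path, replace $q$ by the appropriate subpath of $x_1\dots x_i$, which has even length. Together with the ears, the resulting even paths form $k$ disjoint odd cycles. ∎

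*Proof of Theorem 2.* Suppose $\operatorname{oct}(G)\ge2k-1$. If $\beta(G)\ge2k-1$, apply Proposition 12. Otherwise (∗) gives a full $(2k-1)$-core $A$. Since $G$ is $2k$-connected and $|V(K(A))|\ge2k$, Lemma 8(b) shows that $A$ has $k$ disjoint ears. Now apply (∗∗). ∎
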